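\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\F{\mathcal F}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\bim[1]{\langle #1\rangle}
\newcommand\inv{^{-1}}

\begin{document}
\title{Morita base change and one-sided depth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a ring extension that has left depth two, in the sense
of Kadison and Szlach\'anyi, but does not have right depth two. It is
obtained by Morita base change from adjoint functors on a category of
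relations. The extension is split, separable, and finitely generated
projective on both sides. It is left Galois for a finite quantum
groupoid, but right Galois for none. We also give an example
consisting of finitely presented algebras.
\end{abstract}
\maketitle

\section{Introduction}

Depth two extensions are the ring extensions whose symmetries are
described by a quantum groupoid. The notion originates in subfactor
theory, and was given its general algebraic form by Kadison and
Szlach\'anyi \cite{KS}. An extension $B\subset A$ has \emph{left depth
two} if $A\otimes_BA$ is a direct summand of a finite direct sum of
copies of $A$ as a $B$-$A$-bimodule. It has \emph{right depth two} if
the same holds for the $A$-$B$-bimodule structures. Kadison
\cite{Kad1,Kad2} has shown that the first condition, together with
balancedness, characterizes the left Galois extensions for finite
bialgebroids. The second characterizes the right Galois extensions in
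the same way.

Thus the theory comes in two versions, and the question whether they
really differ has accompanied it since \cite{KS}. The earlier results
we know of all point towards symmetry. The two conditions are
equivalent for Frobenius extensions \cite{KS}, and more generally for
quasi-Frobenius extensions, by work of Casta\~no Iglesias and Kadison
\cite{CIK}. For inclusions of finite group algebras and of finite
dimensional Hopf algebras, Boltje and K\"ulshammer \cite{BK} have shown
that either condition amounts to normality. To our knowledge no
extension satisfying just one of them has been found.

We will construct such an extension over every field. It is well
behaved in other respects: it is split, separable, and finitely
generated projective on both sides, and it even satisfies one of the
two conditions that define a quasi-Frobenius extension. So the
two-sided hypothesis in \cite{CIK} cannot be replaced by a one-sided
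one.

Let us explain where the difficulty lies. It is well known that a
monoidal category can be closed under duals on one side only;
Takeuchi's Hopf algebras with non-bijective antipode \cite{Tak} give
examples. To turn this into an extension of depth two, one would like
to collect all the iterated duals, and all their tensor products, into
a single object which still has a dual. But an infinite direct sum of
nonzero modules is never finitely generated.

Our way around this is Morita base change. Schauenburg \cite{Sch}
observed that the base algebra of a quantum groupoid matters only
through its monoidal category of bimodules, so that it can be traded
for any Morita equivalent algebra, for example a full corner. The same
is true for the algebras in a depth two extension (see also
\cite{Kad3} for the Morita invariance of depth). We use this freedom on
a base with infinitely many objects, namely the linearization of a
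category of relations. For relations, infinite disjoint unions are
both sums and products, and so an infinite sum of functors with
adjoints again has an adjoint. One Morita base change cuts our base
down to a corner, which is an ordinary algebra, and turns functors into
bimodules. A second one turns a bimodule into a ring extension.

The ingredients are not new in themselves. Linear categories as rings
with several objects go back to Mitchell \cite{Mit}, and the category
of relations we use is a simple instance of the matrix constructions
in \cite{BCSW}. Our supply of iterated adjoints comes from the
monotone maps of the integers, which are Lambek's standard example of
a pregroup \cite{Lam}.

The paper is organized as follows. Section~\ref{sec:depth} fixes the
definitions, and Section~\ref{sec:bc} contains the base change
procedure. In Section~\ref{sec:fam} we introduce the category of
relations, and in Section~\ref{sec:ex} we prove the main result,
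Theorem~\ref{main}. Section~\ref{sec:fp} derives from it an example in
which both algebras are finitely presented. In Section~\ref{sec:fd} we
show that a separable example cannot be artinian, while for every even
depth larger than two the left and right conditions already differ for
finite dimensional algebras.

\section{Depth two extensions}\label{sec:depth}

We fix a field $k$. Algebras are unital $k$-algebras, and $k$ acts
centrally on all bimodules. We abbreviate the tensor product of a
$B$-$A$-bimodule $M$ and an $A$-$C$-bimodule $N$ by
$MN:=M\otimes_AN$. For modules or bimodules of the same kind we write
$M\preceq M'$ if $M$ is isomorphic to a direct summand of a finite
direct sum of copies of $M'$. This relation is transitive, and it is
preserved by additive functors, in particular by tensor products.

For a $B$-$A$-bimodule $M$ we have the two $A$-$B$-bimodules
$$M^*:=\Hom_{-A}(M,A),\qquad {}^*M:=\Hom_{B-}(M,B).$$
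If $M$ is finitely generated projective as a right module, then $M^*$
is so as a left module, and ${}^*(M^*)\cong M$. If $N$ is also finitely
generated projective as a right module, then $(MN)^*\cong N^*M^*$.

Given an algebra extension $B\subset A$, we always write
$$X:={}_BA_A,\qquad Y:={}_AA_B\cong X^*.$$
Thus $A\otimes_BA$ is $XYX$ as a $B$-$A$-bimodule, and $YXY$ as an
$A$-$B$-bimodule. The extension has left depth two if $XYX\preceq X$,
and right depth two if $YXY\preceq Y$. More generally, following
\cite{BDK}, it has \emph{left depth $2n$} if
$X(YX)^n\preceq X(YX)^{n-1}$, and \emph{right depth $2n$} if
$Y(XY)^n\preceq Y(XY)^{n-1}$. Passing to opposite algebras exchanges
left and right.

The extension is \emph{split} if the inclusion $B\to A$ has a left
inverse as a $B$-bimodule map. It is \emph{separable} if multiplication
$YX\to A$ has a right inverse as an $A$-bimodule map. We call it
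\emph{left quasi-Frobenius} if ${}_BA$ is finitely generated projective
and $Y\preceq{}^*X$, and \emph{right quasi-Frobenius} if $A_B$ is
finitely generated projective and $X\preceq Y^*$; these notions are due
to M\"uller \cite{Mul}.

\section{A base change principle}\label{sec:bc}

Let $\A$ be a category, not assumed to be additive. We write
$k\A(P,Q)$ for the vector space with basis $\A(P,Q)$, and extend
composition and functors linearly. Call an object $G$ a \emph{base} of
$\A$ if every object is a retract of $G$. Given a base, put
$$A:=k\A(G,G),\qquad \widehat P:=k\A(G,P)\quad\text{for }P\in\A.$$
Then $\widehat P$ is a right $A$-module by composition. It is a direct
summand of $\widehat G=A$, hence finitely generated projective.

One should think of $A$ as a full corner of the linear category $k\A$.
The Morita theory we need reduces to the fact that a natural
transformation which is invertible at $G$ is invertible at every
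retract of $G$.

\begin{Lem}\label{yoneda}
Let $P,Q\in\A$.
\begin{enumerate}
\item Composition defines a bijection
$k\A(P,Q)\to\Hom_{-A}(\widehat P,\widehat Q)$.
\item If $\widehat P\preceq\widehat Q$, then $P$ is a retract of $Q$
in $\A$.
\end{enumerate}
\end{Lem}
\begin{proof}
The map in (1) is natural in $P$, and bijective for $P=G$.

If $\widehat P\preceq\widehat Q$, then by (1) we have
$1_P=\sum g_jf_j$ for finitely many $f_j\in k\A(P,Q)$ and
$g_j\in k\A(Q,P)$. Expanding, we find that $1_P$ is a linear
combination of composites $gf$ with $f\in\A(P,Q)$ and $g\in\A(Q,P)$.
These composites belong to the basis $\A(P,P)$, as does $1_P$. So one
of them equals $1_P$.
\end{proof}

Now let $\B$ and $\A$ be categories with chosen bases $G_\B$ and
$G_\A$, and with associated algebras $B$ and $A$. To any functor
$F\colon\B\to\A$ we assign the $B$-$A$-bimodule
$$\bim F:=k\A(G_\A,FG_\B),\qquad b\cdot x\cdot a:=F(b)xa.$$
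As a right module it is $\widehat{FG_\B}$, so it is finitely generated
projective.

\begin{Lem}\label{bimod}
Let $F,F'\colon\B\to\A$ be functors.
\begin{enumerate}
\item If $H\colon\A\to\mathcal C$ is a functor to a third category with
a chosen base, then $x\otimes y\mapsto H(x)y$ is a bimodule isomorphism
$\bim F\bim H\cong\bim{HF}$.
\item If $F$ is a retract of $F'$ in the category of functors, then
$\bim F$ is a direct summand of $\bim{F'}$.
\item If $\bim F\preceq\bim{F'}$, then $FP$ is a retract of $F'P$ for
every $P\in\B$.
\item If $F$ has a right adjoint $F^R$, then
$\bim F^*\cong\bim{F^R}$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $P\in\B$ consider the right $A$-linear map
\begin{equation}\label{tensor}
\widehat P\otimes_B\bim F\to\widehat{FP},\qquad
u\otimes x\mapsto F(u)x.
\end{equation}
It is natural in $P$ and bijective for $P=G_\B$, hence always bijective.
If we apply this to the functor $H$ and the object $FG_\B$ we obtain
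(1), left $B$-linearity being a case of naturality.

A natural transformation $\theta\colon F\to F'$ induces the bimodule
map $x\mapsto\theta_{G_\B}x$, which proves (2). In the situation of (3)
we get $\widehat{FP}\preceq\widehat{F'P}$ from \eqref{tensor}, and
Lemma~\ref{yoneda}(2) applies. Finally, Lemma~\ref{yoneda}(1) and the
adjunction give
$$\bim F^*\cong k\A(FG_\B,G_\A)\cong k\B(G_\B,F^RG_\A)=\bim{F^R},$$
and both maps are bimodule maps by naturality.
\end{proof}

So far the two bases were arbitrary. Choosing a different base replaces
the associated algebra by a Morita equivalent one, and we now use this
to make $\bim F$ the bimodule of a ring extension.

\begin{Thm}\label{basechange}
Let $F\colon\B\to\A$ be a faithful functor with a right adjoint $F^R$.
Let $G$ be a base of $\B$ such that $FG$ is a base of $\A$, and choose
$G_\B=G$ and $G_\A=FG$. Then $F$ defines an algebra extension
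$$B=k\B(G,G)\subset A=k\A(FG,FG)$$
for which $X=\bim F$ and $Y\cong\bim{F^R}$. Moreover:
\begin{enumerate}
\item $A_B$ is finitely generated projective. If $F^R$ has a right
adjoint $F^{RR}$, then $Y^*\cong\bim{F^{RR}}$.
\item If $F$ has a left adjoint $F^L$, then ${}_BA$ is finitely
generated projective, and ${}^*X\cong\bim{F^L}$.
\item If the unit $\eta\colon1\to F^RF$ has a natural left inverse,
the extension is split.
\item If the counit $\varepsilon\colon FF^R\to1$ has a natural right
inverse, the extension is separable.
\end{enumerate}
\end{Thm}
\begin{proof}
The algebra map $B\to A$ is injective since $F$ is faithful, and
$X=\bim F$ holds by definition. Lemma~\ref{bimod}(4) yields
$Y\cong X^*\cong\bim{F^R}$, and then (1). It also yields
$X\cong\bim{F^L}^*$, and thus (2).

If $\pi$ is a natural left inverse of $\eta$, then
$a\mapsto\pi_GF^R(a)\eta_G$ is a $B$-bimodule map $A\to B$ that sends
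$1$ to $1$. This proves (3).

For $y\in Y=k\A(FG,G_\A)$ let $y^\flat\in\bim{F^R}$ be its image under
the adjunction, so that $y=\varepsilon_{G_\A}F(y^\flat)$. The isomorphism
$YX\cong\bim{FF^R}$ from Lemma~\ref{bimod}(1) sends $y\otimes x$ to
$F(y^\flat)x$. Hence it identifies multiplication $YX\to A$ with the
bimodule map induced by $\varepsilon$, and (4) follows.
\end{proof}

\begin{Def}
We say that the extension $B\subset A$ in Theorem~\ref{basechange} is
\emph{obtained from $F$ by Morita base change}.
\end{Def}

\section{Families and relations}\label{sec:fam}

We define a category $\F$ as follows. Its objects are the families
$x=(x_i)_{i\in I}$ of integers with a countable index set. A morphism
from $x$ to $y=(y_j)_{j\in J}$ is a relation $r\subset I\times J$ such
that
$$(i,j)\in r\quad\Rightarrow\quad x_i\leq y_j.$$
Morphisms are composed as relations, and the identity of $x$ is the
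diagonal in $I\times I$. No finiteness condition is imposed on $r$.

\begin{Lem}\label{values}
If $x$ is a retract of $y$ in $\F$, then every integer occurring in $x$
occurs in $y$. Any family in which each integer occurs infinitely often
is a base of $\F$, and any two such families are isomorphic.
\end{Lem}
\begin{proof}
Let $r\colon x\to y$ and $r'\colon y\to x$ satisfy $r'r=1_x$. For each
$i$ there is $j$ with $(i,j)\in r$ and $(j,i)\in r'$. Then
$x_i\leq y_j\leq x_i$.

If each integer occurs infinitely often in $y$, then for any $x$ there
is an injection $\iota\colon I\to J$ with $y_{\iota(i)}=x_i$. Its graph
is a morphism $x\to y$, and the transposed relation is a left inverse.
If $x$ has the same property as $y$, we can choose $\iota$ bijective.
\end{proof}

Let $\Phi$ be a nonempty countable set of monotone (that is, weakly
increasing) maps $\Z\to\Z$. Put $S=\Phi\times\N$, and let $f_s\in\Phi$
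denote the first component of $s\in S$. Thus the family $(f_s)$ lists
each element of $\Phi$ infinitely often. We define a faithful functor
$[\Phi]\colon\F\to\F$ by
\begin{align*}
[\Phi]x&:=(f_s(x_i))_{(s,i)\in S\times I},\\
[\Phi]r&:=\{((s,i),(s,j))\mid s\in S,\ (i,j)\in r\}.
\end{align*}

A monotone map $f$ has the right adjoint $f^R$ if
$$f(m)\leq n\iff m\leq f^R(n)$$
for all $m,n\in\Z$. In this case $f$ is called the left adjoint of
$f^R$, and each of the two maps determines the other. We write $\Phi^R$
and $\Phi^L$ for the sets of right and left adjoints of the elements of
$\Phi$, if these exist, and $\Psi\Phi$ for the set of composites $gf$
with $g\in\Psi$ and $f\in\Phi$.

\begin{Lem}\label{functors}
Let $\Phi,\Psi$ be nonempty countable sets of monotone maps $\Z\to\Z$.
\begin{enumerate}
\item $[\Psi][\Phi]\cong[\Psi\Phi]$.
\item If $\Phi\subset\Psi$, then $[\Phi]$ is a retract of $[\Psi]$. If
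$1\in\Phi$, then the identity functor is a retract of $[\Phi]$.
\item If each $f\in\Phi$ has a right adjoint, then $[\Phi^R]$ is right
adjoint to $[\Phi]$.
\item If in addition $1\in\Phi$, then the unit of this adjunction has a
natural left inverse, and the counit has a natural right inverse.
\end{enumerate}
\end{Lem}
\begin{proof}
The formulas defining $[\Phi]$ make sense for any countable family of
monotone maps. An embedding of one such family into another induces a
natural transformation, and the transposed relations form a natural
left inverse. This proves (2). The functor $[\Psi][\Phi]$ belongs to a
countable family that lists each element of $\Psi\Phi$ infinitely
often. Any two such families differ by a bijection of their index
sets, which proves (1).

For (3) we identify the index sets for $\Phi$ and $\Phi^R$ by means of
$f\mapsto f^R$. A morphism $[\Phi]x\to y$ is an arbitrary subset of
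$$\{(s,i,j)\in S\times I\times J\mid f_s(x_i)\leq y_j\},$$
and a morphism $x\to[\Phi^R]y$ is an arbitrary subset of
$$\{(s,i,j)\in S\times I\times J\mid x_i\leq f_s^R(y_j)\}.$$
These two sets are equal. In both descriptions, composition with a
morphism $x'\to x$ or $y\to y'$ acts on the second or third coordinate
by composition of relations, and leaves $s$ fixed. So the bijection is
natural.

The unit $x\to[\Phi^R][\Phi]x$ relates $i$ to the indices $(s,s,i)$ for
all $s\in S$. Choose $s_0$ with $f_{s_0}=1$. The entry of
$[\Phi^R][\Phi]x$ at $(s_0,s_0,i)$ is $x_i$. So
$\{((s_0,s_0,i),i)\mid i\in I\}$ is a morphism back to $x$. It is
natural in $x$ and left inverse to the unit. Similarly, the counit
relates all the $(s,s,i)$ to $i$, and
$\{(i,(s_0,s_0,i))\mid i\in I\}$ is a natural right inverse.
\end{proof}

\begin{Rem}
Part (3) is the reason for working with relations. With matrices over
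$k$ in place of relations, the unit would have infinitely many nonzero
entries in a column, and the counit infinitely many in a row. Composing
such matrices requires infinite sums. Infinite unions cause no trouble,
and the field enters only afterwards, when we pass from $\F$ to $k\F$.
\end{Rem}

\section{A one-sided extension}\label{sec:ex}

Let $\Gamma$ be the set of monotone maps $f\colon\Z\to\Z$ such that
$f(n)-n$ is constant for $n\gg0$, and also constant for $n\ll0$. This
is a countable monoid. Every $f\in\Gamma$ has the adjoints
$$f^R(n)=\max\{m\mid f(m)\leq n\},\qquad
  f^L(n)=\min\{m\mid f(m)\geq n\},$$
and these lie in $\Gamma$ again. We consider the submonoid
$$\Sigma:=\{f\in\Gamma\mid f(n)=n\text{ for all }n\geq0\},$$
and we let $z\in\F$ be the family with the single entry $-1$.

\begin{Lem}\label{sigma}
We have
$$1\in\Sigma^{RR}\subset\Sigma^R\subset\Sigma\subset\Sigma^L.$$
The object $[\Sigma]z$ is not a retract of $[\Sigma^R]z$, nor of
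$[\Sigma^{RR}]z$.
\end{Lem}
\begin{proof}
Let $f\in\Sigma$ and $n\geq0$. From $f(n)=n$ and $f(n+1)=n+1$ we get
$f^R(n)=n$. Thus $\Sigma^R\subset\Sigma$. Taking right adjoints and left
adjoints in this inclusion gives the other two, and the identity is its
own adjoint.

Since $f(0)=0$, we have $f^R(-1)<0$. So all entries of $[\Sigma^R]z$
and of $[\Sigma^{RR}]z$ are negative. On the other hand $\Sigma$ contains
the map $h$ with $h(n)=n+1$ for $n<0$ and $h(n)=n$ for $n\geq0$. Hence
$h(-1)=0$ occurs in $[\Sigma]z$, and Lemma~\ref{values} applies.
\end{proof}

Put $F:=[\Sigma]$, and fix a family $G$ in which each integer occurs
infinitely often. As $1\in\Sigma$, the family $FG$ has the same property.
So $G$ and $FG$ are isomorphic bases of $\F$, and by
Lemma~\ref{functors} we can apply Theorem~\ref{basechange}.

\begin{Thm}\label{main}
Let $B\subset A$ be the extension obtained from $F=[\Sigma]$ by Morita
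base change.
\begin{enumerate}
\item We have $A\otimes_BA\cong A$ as $B$-$A$-bimodules. In particular
the extension has left depth two.
\item The extension does not have right depth two.
\item It is split, separable, and finitely generated projective on both
sides.
\item It is left quasi-Frobenius, but not right quasi-Frobenius.
\end{enumerate}
\end{Thm}
\begin{proof}
By Lemma~\ref{functors}(3), each functor in the list
$$[\Sigma^L],\quad[\Sigma],\quad[\Sigma^R],\quad[\Sigma^{RR}]$$
is left adjoint to the next. So (3) follows from
Theorem~\ref{basechange} and Lemma~\ref{functors}(4). For a set
$\Phi$ of maps, write $\bim\Phi$ for the $B$-$A$-bimodule defined by the
functor $[\Phi]$, and $\bim\Phi'$ for the $A$-$B$-bimodule that it
defines when the roles of the bases $G$ and $FG$ are exchanged. Then
$${}^*X\cong\bim{\Sigma^L}',\qquad X=\bim\Sigma,\qquad
  Y\cong\bim{\Sigma^R}',\qquad Y^*\cong\bim{\Sigma^{RR}}.$$

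Since $\Sigma$ is a monoid and $1\in\Sigma^R\subset\Sigma$, we have
$$\Sigma\Sigma^R\Sigma=\Sigma=\Sigma^R\Sigma\Sigma^R.$$
By Lemmas \ref{bimod}(1) and \ref{functors}(1) this means that
$$XYX\cong\bim\Sigma=X\qquad\text{and}\qquad YXY\cong\bim\Sigma'.$$
The first isomorphism is (1). If the extension had right depth two, the
second would give $\bim\Sigma'\preceq\bim{\Sigma^R}'$. By
Lemma~\ref{bimod}(3) the object $[\Sigma]z$ would then be a retract of
$[\Sigma^R]z$, contrary to Lemma~\ref{sigma}. This proves (2).

Finally, $\Sigma^R\subset\Sigma^L$ implies $Y\preceq{}^*X$ by Lemmas
\ref{functors}(2) and \ref{bimod}(2). If we had $X\preceq Y^*$, then
$[\Sigma]z$ would be a retract of $[\Sigma^{RR}]z$, again contrary to
Lemma~\ref{sigma}.
\end{proof}

Of course the opposite extension has right but not left depth two.

\begin{Rem}
The example is easy to describe without categories. The algebra $B$ is
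the monoid algebra of those relations on $\Z\times\N$ that relate
$(m,i)$ to $(n,j)$ only if $m\leq n$, and $A$ is isomorphic to $B$. The
embedding sends a relation to a disjoint union of copies of itself,
infinitely many for each $f\in\Sigma$, where in the copies belonging to
$f$ the level $n$ is renamed $f(n)$.
\end{Rem}

To state the consequence for quantum groupoids we recall the main
theorem of \cite{Kad1}. An extension $B\subset A$ is left Galois for
some left bialgebroid that is finitely generated projective over its
base on the right, if and only if it has left depth two and ${}_BA$ is
a balanced module. The same holds with left and right exchanged
throughout.

\begin{Cor}
There is an algebra extension that is left Galois for a right finite
projective left bialgebroid, but is not right Galois for any left
finite projective right bialgebroid.
\end{Cor}
\begin{proof}
The extension in Theorem~\ref{main} is split. So ${}_BA$ is a
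generator, and therefore balanced. Now apply Kadison's theorem to parts
(1) and (2).
\end{proof}

\begin{Rem}
Extensions with the properties in Theorem~\ref{main}(3) are called
biseparable. Caenepeel and Kadison \cite{CK} asked whether they are
always Frobenius, and a counterexample was given in \cite{GLNS}. By (4),
a biseparable extension need not even be quasi-Frobenius. We claim no
novelty for the mere existence of one-sided quasi-Frobenius extensions.
\end{Rem}

\section{A finitely presented example}\label{sec:fp}

The algebras in Theorem~\ref{main} have uncountable dimension. However,
only finitely many of their elements are needed to account for (1) and
(2). We first isolate the relevant equations.

\begin{Lem}\label{equations}
Let $R$ be an algebra with an endomorphism $\rho$ and elements
$w,w',u,v,i,p$. Put $q:=\rho(v)u$, and assume that for all $a\in R$
\begin{gather}
ww'=w'w=1,\qquad\rho^2(a)=w\rho(a)w',\label{eq1}\\
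\rho^2(a)u=ua,\qquad v\rho^2(a)=av,\qquad v\rho(u)=1,\label{eq2}\\
\rho(a)i=ia,\qquad p\rho(a)=ap,\qquad pi=1,\qquad qi=i.\label{eq3}
\end{gather}
Then $\rho$ is injective, and $\rho(R)\subset R$ is a split extension
of left depth two. If it also has right depth two, then
$\rho(a)\in Rq\rho(a)R$ for all $a\in R$.
\end{Lem}
\begin{proof}
By \eqref{eq3} we have $p\,\rho(a)x\rho(b)\,i=a(pxi)b$ and $pi=1$. So
$\rho$ is injective and the extension is split. We identify $\rho(R)$
with $R$. Then $X={}_\rho R$ and $Y=R_\rho$ are both $R$-bimodules, and
$XX\cong{}_{\rho^2}R\cong X$ by \eqref{eq1}.

By \eqref{eq2} the maps
$$\alpha\colon Y\to X,\ y\mapsto\rho(y)u,\qquad
  \beta\colon X\to Y,\ x\mapsto v\rho(x)$$
are bimodule maps, with
$$\beta\alpha(y)=v\rho^2(y)\rho(u)=y,\qquad
  \alpha\beta(x)=\rho(v)\rho^2(x)u=qx.$$
Thus $Y$ is isomorphic to the direct summand $qX$ of $X$. It follows
that $XYX\preceq XXX\cong X$, which is left depth two.

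By \eqref{eq3}, the maps $a\mapsto ia$ and $x\mapsto px$ exhibit the
regular bimodule $R$ as a direct summand of $qX\cong Y$. Hence
$X\preceq YXY$, and right depth two implies $X\preceq qX$. The bimodule
endomorphisms of $X$ are the left multiplications by elements commuting
with $\rho(R)$. So we get $1=\sum a_jqb_j$ for such elements $a_j,b_j$,
and therefore $\rho(a)=\sum a_jq\rho(a)b_j$.
\end{proof}

\begin{Lem}\label{model}
The algebra $B=k\F(G,G)$ has an endomorphism $\rho$ and elements
$w,w',u,v,i,p$ satisfying \eqref{eq1}--\eqref{eq3}, and an element $e$
with $\rho(e)\notin Bq\rho(e)B$.
\end{Lem}
\begin{proof}
Choose an isomorphism $\phi\colon FG\to G$ and put
$\rho(b):=\phi F(b)\phi\inv$. Define $\phi_n\colon F^nG\to G$ by
$\phi_0=1$ and $\phi_{n+1}=\phi\circ F\phi_n=\phi_n\circ F^n\phi$. To a
natural transformation $\theta\colon F^m\to F^n$ we assign
$\theta^\sharp:=\phi_n\theta_G\phi_m\inv\in B$. This assignment respects
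composition and identities, and by naturality
$$\theta^\sharp\rho^m(b)=\rho^n(b)\theta^\sharp,\qquad
  (F\theta)^\sharp=\rho(\theta^\sharp),\qquad
  (\theta F)^\sharp=\theta^\sharp.$$

Since $\Sigma\Sigma=\Sigma$, there is an isomorphism $F\to FF$. It gives
$w$ and $w'$ as in \eqref{eq1}.

Let $F^R=[\Sigma^R]$, with unit $\eta$ and counit $\varepsilon$. By
Lemmas \ref{functors}(2) and \ref{sigma} there are natural
transformations
$$j\colon F^R\to F,\quad t\colon F\to F^R,\quad
  \iota\colon1\to F^R,\quad\pi\colon F^R\to1$$
with $tj=1$ and $\pi\iota=1$. Put $\mu:=jF\circ\eta\colon1\to FF$ and
$\nu:=\varepsilon\circ Ft\colon FF\to1$. The triangle identities give
\begin{align*}
\nu F\circ F\mu&=\varepsilon F\circ F(tj)F\circ F\eta=1_F,\\
F\nu\circ\mu F&=j\circ F^R\varepsilon\circ\eta F^R\circ t=jt.
\end{align*}
Hence $u:=\mu^\sharp$ and $v:=\nu^\sharp$ satisfy \eqref{eq2}, with
$q=(jt)^\sharp$. Then $i:=(j\iota)^\sharp$ and $p:=(\pi t)^\sharp$
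satisfy \eqref{eq3}.

Choose $c\colon z\to G$ and $d\colon G\to z$ with $dc=1_z$, and put
$e:=cd$. The morphism
$$q\rho(e)=\phi\,j_G\,F^R(c)\,t_z\,F(d)\,\phi\inv$$
factors through $F^Rz$, while $F(d)\phi\inv\rho(e)\phi F(c)=1_{Fz}$. If
$\rho(e)$ were in $Bq\rho(e)B$, then $1_{Fz}$ would be a linear
combination of morphisms of $\F$ that factor through $F^Rz$. One of
them would equal $1_{Fz}$, contrary to Lemma~\ref{sigma}.
\end{proof}

By \eqref{eq1}, the square of $\rho$ is conjugate to $\rho$. Just as for
the conjugacy idempotent of Freyd and Heller \cite{FH}, this is what
makes a finite presentation possible.

\begin{Thm}
There is a finitely presented $k$-algebra $R$ with an injective
endomorphism $\rho$ such that $\rho(R)\subset R$ is a split extension
that has left depth two but not right depth two.
\end{Thm}
\begin{proof}
Let $T$ be the free algebra on the seven symbols
$g\in\{w,w',u,v,i,p,e\}$ and seven further symbols $\dot g$. Define an
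endomorphism of $T$ by $\rho(g)=\dot g$ and $\rho(\dot g)=w\dot gw'$.
Let $N\subset T$ be the finite set of relations
\eqref{eq1}--\eqref{eq3}, with $a$ running through the fourteen
generators, and let $\mathfrak a$ be the ideal generated by
$N\cup\rho(N)$.

Modulo the ideal generated by $N$, the elements $a\in T$ that satisfy
\eqref{eq1}--\eqref{eq3} form a subalgebra. It contains the generators,
so it is all of $T$. In particular $\rho^2(x)-w\rho(x)w'\in\mathfrak a$
for $x\in N$, whence $\rho^2(N)\subset\mathfrak a$. Thus $\mathfrak a$
is stable under $\rho$, and Lemma~\ref{equations} applies to the
finitely presented algebra $R:=T/\mathfrak a$.

Send each symbol $g$ to the element of the same name in
Lemma~\ref{model}, and $\dot g$ to its image under $\rho$. This defines
an algebra map $T\to B$, which commutes with $\rho$ by \eqref{eq1}. It
kills $N$, hence also $\rho(N)$, and so it factors through $R$. Since
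$\rho(e)\notin Bq\rho(e)B$, we must have $\rho(e)\notin Rq\rho(e)R$. By
Lemma~\ref{equations} the extension does not have right depth two.
\end{proof}

\section{Finite dimensional algebras}\label{sec:fd}

Our example rests on the fact that $f\mapsto f^R$ maps $\Sigma$
injectively, but not surjectively, into itself. Under a finiteness
hypothesis the same mechanism proves symmetry. In particular, no
extension of finite dimensional algebras has the properties (1)--(3) of
Theorem~\ref{main}.

\begin{Prop}
Let $B\subset A$ have left depth two. It has right depth two in each of
the following cases:
\begin{enumerate}
\item The extension is separable, and $A$ is right artinian.
\item The extension is split, $B$ is right artinian, and $A_B$ is
finitely generated projective.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $M$ be a bimodule over a right artinian algebra which is finitely
generated projective as a right module. We claim that $M^*\preceq M$
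implies $M\preceq M^*$. In fact both bimodules then have finite length.
Taking duals preserves indecomposability and non-isomorphy for the
summands of $M$. So $M$ and $M^*$ have the same finite number of
isomorphism classes of indecomposable summands, and the claim follows
from the Krull--Schmidt theorem.

In case (1) put $C:=YX$. We have $XC\preceq X$, so $C$ is finitely
generated projective as a right $A$-module. Dualizing gives
$C^*Y\preceq Y$, and hence $C^*C\preceq C$. By separability
$A\preceq C$, so that $C^*\preceq C^*C\preceq C$. By the claim,
$YXY=CY\preceq C^*Y\preceq Y$.

In case (2) put $D:=XY$. Dualizing $DX\preceq X$ gives $YD^*\preceq Y$,
and hence $DD^*\preceq D$. Since $B\preceq D$, we get
$D^*\preceq DD^*\preceq D$. By the claim,
$YXY=YD\preceq YD^*\preceq Y$.
\end{proof}

For larger depth there is no such obstruction from dimension, and a
Morita base change of a very small algebra provides examples.

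\begin{Prop}
For each $n\geq2$ there is an extension of finite dimensional
$k$-algebras that has left depth $2n$ but not right depth $2n$.
\end{Prop}
\begin{proof}
Let $A_0$ be the product of the algebra of upper triangular
$2\times2$-matrices with $k^{n-1}$. It has primitive orthogonal
idempotents $e_1,\dots,e_{n+1}$ with sum $1$, such that
$e_pA_0e_q\neq0$ if and only if $p=q$ or $(p,q)=(1,2)$. Put
$I_0=\{1\}$ and $I_j=\{j,j+1\}$ for $1\leq j\leq n$, and let
$$Q_j:=\bigoplus_{p\in I_j}e_pA_0,\qquad
  A:=\End_{-A_0}(Q_0\oplus\dots\oplus Q_n).$$
Let $B\cong k^{n+1}$ be spanned by the projections $b_j$ onto the $Q_j$.
The algebra $A$ is Morita equivalent to $A_0$. The indecomposable
summands of $b_jA$, and those of $Ab_j$, are the projective modules
that correspond to the $e_p$ with $p\in I_j$.

Draw an arrow $i\to j$ whenever $b_iAb_j\neq0$. This happens if and only
if $|i-j|\leq1$ or $(i,j)=(0,2)$. The right module $b_iX(YX)^m$ is a
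direct sum of copies of the $b_jA$, and $b_jA$ occurs exactly when
there is a path of length $m$ from $i$ to $j$. Every vertex has a loop,
and each of $1,\dots,n$ can be reached from every vertex in at most
$n-1$ steps. Hence $b_iX(YX)^{n-1}$ is a progenerator for each $i$. A
$B$-$A$-bimodule $M$ is just the family of right modules $b_iM$, so we
obtain $X(YX)^n\preceq X(YX)^{n-1}$.

In the same way $Y(XY)^mb_0$ is a direct sum of copies of those $Ab_i$
for which there is a path of length $m$ from $i$ to $0$. It has the
projective module belonging to $e_{n+1}$ as a summand if and only if
$Ab_n$ occurs, that is, if and only if $m\geq n$. Therefore
$Y(XY)^n\not\preceq Y(XY)^{n-1}$.
\end{proof}

For $n=2$ the algebra $A$ has dimension $13$, and $B$ has dimension $3$.
Together with Theorem~\ref{main}, the proposition shows that left and
right depth $2n$ are independent conditions for every $n\geq1$.

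\begin{Rem}
We do not know whether an extension of finite dimensional algebras can
have depth two on one side only. By the first proposition of this
section, such an extension could not be separable.
\end{Rem}

\end{document}
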